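\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\Har}{\mathcal{H}(\overline{\Omega})}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{center}
{\LARGE\bf Proper harmonic maps into the plane\\[.3cm] from the Dirichlet problem.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\Omega$ be the complement of finitely many disjoint, smoothly bounded closed
disks in a compact Riemann surface. We construct a proper harmonic map from $\Omega$
into $\R^2$ using only the Poisson formula and the maximum principle. This gives a
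short proof of a theorem of Alarc\'on and G\'alvez. The map is a limit of harmonic
maps whose boundary values are explicit products of constant modulus. The argument
also applies to the interior of any compact Riemannian manifold with boundary of
dimension at least two.
\end{abstract}

\section{Introduction.}

A holomorphic function on the unit disk is never a proper map into $\C$, and by a
theorem of E. Heinz \cite{H} a harmonic map on the disk is never a diffeomorphism onto
$\R^2$. R. Schoen and S.T. Yau \cite[p.~18]{SY} conjectured that it cannot be a proper
map into $\R^2$ either. This is false, and A. Alarc\'on and J.A. G\'alvez
\cite[Theorem 1]{AG} obtained hyperbolic examples of every finite topological type.
Our purpose is to give an elementary proof of their result, which is the first
assertion of

\begin{theorem}\label{main}
Let $D_1,\ldots,D_n$ be pairwise disjoint closed disks in a compact Riemann surface
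$\Sigma$, and for each $j$ let $D'_j\subseteq\inte D_j$ be a closed disk. Then there
are a domain $\Omega$, homeomorphic to $\Sigma\setminus\bigcup_j D_j$, with
\begin{equation}\label{between}
\Sigma\setminus\bigcup_{j=1}^n D_j\ \subseteq\ \Omega\ \subseteq\
\Sigma\setminus\bigcup_{j=1}^n D'_j,
\end{equation}
and a proper harmonic map $\varphi:\Omega\to\R^2$. In fact, one may take
$\Omega=\Sigma\setminus\bigcup_j B_j$ for any smoothly bounded closed disks $B_j$
such that $D'_j\subseteq B_j\subseteq D_j$.
\end{theorem}

Thus the domain can be fixed in advance. For plane domains we recover
\cite[Corollary 1]{AG}:

\begin{corollary}\label{planar}
Every finitely connected domain in $\C$ admits a proper harmonic map into $\R^2$.
\end{corollary}

Several other constructions are known. Examples on the disk are due to V. Bo\v{z}in
\cite{B} (a note which we know only from secondary accounts) and to F. Forstneri\v{c}
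and J. Globevnik \cite[Theorem 1.4]{FG}, who lift the boundary along a family of
analytic disks. The case of bordered surfaces also follows from the work of
B. Drinovec Drnov\v{s}ek and Forstneri\v{c} on proper holomorphic curves \cite{DF}.
Arbitrary open Riemann surfaces, which we do not treat, were covered by Alarc\'on and
F.J. L\'opez \cite{AL} through Runge--Mergelyan approximation, and by R.B. Andrist and
E.F. Wold \cite{AW} through Anders\'en--Lempert theory. I. Castro-Infantes \cite{C}
gave a simplified proof of that result, again based on holomorphic approximation.
The proof below needs no approximation theorem, no auxiliary analytic disks or
meromorphic functions, and no decomposition of the surface adapted to the map.

Section \ref{prelim} recalls the two classical facts that we use. Section
\ref{construction} contains the proof of Theorem \ref{main} and its consequences. They
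rest on the following Lemma, which is proved in Section \ref{prooflemma} and extended
there to higher dimensions. Here $\Omega$ is the complement in $\Sigma$ of $n\geq1$
pairwise disjoint, smoothly bounded closed disks, and $\Har$ is the space of continuous
maps $\Ob\to\R^2$ which are harmonic in $\Omega$.

\begin{lemma}\label{step}
There is an absolute constant $\lambda>1$ with the following property. Let $F\in\Har$
have constant modulus $R>0$ on $\partial\Omega$. For every compact set
$K\subseteq\Omega$ and every $\varepsilon>0$ there is $G\in\Har$ such that
\begin{enumerate}
\item[{\rm (i)}] $|G|=\lambda R$ on $\partial\Omega$,
\item[{\rm (ii)}] $|G-\lambda F|\leq\lambda R/2$ on $\Ob$,
\item[{\rm (iii)}] $|G-F|<\varepsilon$ on $K$.
\end{enumerate}
\end{lemma}

To obtain $G$, we make the argument of $F|_{\partial\Omega}$ oscillate rapidly and solve
the Dirichlet problem. On $K$ the oscillation averages out, and its effect is
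essentially to multiply $F$ by a constant $1/\lambda<1$. Rescaling by $\lambda$ restores
the map on $K$ and enlarges it on $\partial\Omega$.

The general scheme of pushing the boundary outwards while almost fixing a compact set
is that of \cite{FG} and \cite{AG}. The closest precedent for our use of high
frequencies is \cite[Proposition 2.1]{FG}. The oscillating factor itself is borrowed
from the Nash--Kuiper corrugation of plane curves (see \cite{BJLT}), and its iteration
resembles a Riesz product. What we add is its use as Dirichlet data. The delicate point
in the scheme is to keep the new map large between $K$ and the boundary. In \cite{AG}
this takes two rounds of deformations and separate estimates on five kinds of regions.
Here it follows from (ii), which is one application of the maximum principle.

\section{Preliminaries.}\label{prelim}

We identify $\R^2$ with $\C$, so that harmonic maps are complex-valued harmonic
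functions. Let $\Omega$ be as in Lemma \ref{step}. On each of the $n$ circles forming
$\partial\Omega$ we fix a smooth angular coordinate $\theta\in\R/2\pi\Z$. We shall use
the following facts.

\begin{itemize}
\item[(A)] {\it Dirichlet problem and Poisson formula.} Every continuous function
$f:\partial\Omega\to\C$ has a unique extension $F\in\Har$, and
$$
F(p)=\int_{\partial\Omega}P(p,q)\,f(q)\,d\theta(q),\qquad p\in\Omega,
$$
where $P$ is a continuous function on $\Omega\times\partial\Omega$ which does not
depend on $f$.
\item[(B)] {\it Maximum principle.} If $F\in\Har$, then
$|F|\leq\max_{\partial\Omega}|F|$ on $\Ob$.
\end{itemize}

Up to a smooth factor, $P$ is the normal derivative of the Green function of $\Omega$;
see, for instance, \cite[Chapter 4]{Au}. On the unit disk it is the usual Poisson
kernel.

\section{Construction of proper harmonic maps.}\label{construction}

\begin{proof}[Proof of Theorem \ref{main}]
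Let $B_j$ be smoothly bounded closed disks with $D'_j\subseteq B_j\subseteq D_j$. Such
disks exist: identify $\inte D_j$ diffeomorphically with the open unit disk and take a
concentric closed disk of radius close to $1$. The domain
$\Omega=\Sigma\setminus\bigcup_jB_j$ satisfies (\ref{between}) and, like
$\Sigma\setminus\bigcup_jD_j$, it is homeomorphic to $\Sigma$ minus $n$ points.

Fix a Riemannian metric on $\Sigma$ and put $F_0=1$. Suppose that $F_k\in\Har$ has
modulus $\lambda^k$ on $\partial\Omega$. By continuity there is $\delta_k>0$, with
$\delta_k<\delta_{k-1}/2$ if $k\geq1$, such that $|F_k|>\frac34\lambda^k$ outside the
compact set
$$
K_k=\{p\in\Omega:\ \dist(p,\partial\Omega)\geq\delta_k\}.
$$
Lemma \ref{step} gives $F_{k+1}\in\Har$, of modulus $\lambda^{k+1}$ on $\partial\Omega$,
such that
\begin{align}
&|F_{k+1}-F_k|<2^{-k-1} &&\text{on } K_k,\label{close}\\
&|F_{k+1}|\geq\lambda|F_k|-\tfrac12\lambda^{k+1}>\tfrac14\lambda^{k+1}
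&&\text{on } \Omega\setminus K_k.\label{large}
\end{align}

The sets $K_k$ increase, and every compact subset of $\Omega$ lies in one of them. By
(\ref{close}), the maps $F_k$ converge locally uniformly to a harmonic map
$\varphi:\Omega\to\C$, and
\begin{equation}\label{tail}
|\varphi-F_k|\leq1\qquad\text{on }K_k.
\end{equation}
A point $p\in\Omega\setminus K_k$ belongs to $K_{l+1}\setminus K_l$ for some $l\geq k$.
So (\ref{tail}) and (\ref{large}) give
$$
|\varphi(p)|\ \geq\ |F_{l+1}(p)|-1\ >\ \tfrac14\lambda^{k+1}-1.
$$
Since $\lambda>1$, the map $\varphi$ is proper.
\end{proof}

\begin{remark}
It is stated in \cite[Remark 1]{AG} that $\varphi$ can be made surjective. In our
construction it suffices to start with the map $F_0\in\Har$ equal to $e^{i\theta}$ on one
boundary circle and to $1$ on the others. Indeed, (ii) gives
$|F_{k+1}-\lambda F_k|<|\lambda F_k|$ on $\partial\Omega$, so every $F_k$ has total
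winding number $\pm1$ about the origin along $\partial\Omega$. For large $k$ the closure
of $\Omega\setminus K_k$ is a collar on which $|F_k|\geq\frac34\lambda^k$, so the same
holds along $\partial K_k$. Given $w\in\C$, take $k$ so large that also
$1+|w|<\frac34\lambda^k$. By (\ref{tail}), $|(\varphi-w)-F_k|<|F_k|$ on $\partial K_k$.
Hence $\varphi-w$ has total winding number $\pm1$ along $\partial K_k$ and must vanish
somewhere in $K_k$.
\end{remark}

Corollary \ref{planar} follows by adding poles at the punctures, as in \cite{AG}.

\begin{proof}[Proof of Corollary \ref{planar}]
By Koebe's theorem, the domain is conformally equivalent to the complement in the
Riemann sphere of finitely many pairwise disjoint closed round disks and points. Let
$\varphi$ be a proper harmonic map on the complement of the disks, with $\varphi=0$ if
there are none. Let $h$ be a rational function whose poles are exactly the removed
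points, with $h=0$ if there are none. At each boundary component one of $\varphi$ and $h$
tends to infinity while the other stays bounded. Therefore $\varphi+h$ is proper.
\end{proof}

The density statement \cite[Corollary 2]{AG} needs no further construction.

\begin{corollary}
Let $D_1,\ldots,D_n$ be pairwise disjoint closed disks in a compact Riemann surface
$\Sigma$, and let $F:\Sigma\setminus\bigcup_j\inte D_j\to\R^2$ be continuous, and
harmonic in the interior. Given a compact set $K\subseteq\Sigma\setminus\bigcup_jD_j$ and
$\varepsilon>0$, there are a hyperbolic domain $\Omega\supseteq K$, homeomorphic to
$\Sigma\setminus\bigcup_jD_j$, and a proper harmonic map $\psi:\Omega\to\R^2$ with
$|\psi-F|<\varepsilon$ on $K$.
\end{corollary}

\begin{proof}
Enlarge the $D_j$ to pairwise disjoint, smoothly bounded closed disks which miss $K$.
Their complement $\Omega$ is hyperbolic, and Theorem \ref{main} gives a proper harmonic
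map $\varphi$ on it. As $F$ is bounded, $\psi=F+t\varphi$ is proper for every $t>0$, and
$|\psi-F|<\varepsilon$ on $K$ when $t$ is small.
\end{proof}

\section{Proof of Lemma \ref{step}.}\label{prooflemma}

Define $\lambda$ by
$$
\frac1\lambda=\frac1{2\pi}\int_0^{2\pi}e^{\frac i2\cos t}\,dt
=\frac1{2\pi}\int_0^{2\pi}\cos\left(\tfrac12\cos t\right)dt.
$$
The imaginary part cancels under $t\mapsto t+\pi$. The last average lies in $(0,1)$, so
$\lambda>1$. Since $|e^{is}-1|\leq|s|$ for real $s$, the $2\pi$-periodic function
$m(t)=\lambda\,e^{\frac i2\cos t}$ satisfies
\begin{equation}\label{m}
|m|=\lambda,\qquad |m-\lambda|\leq\frac\lambda2,\qquad
\int_0^{2\pi}\big(m(t)-1\big)\,dt=0.
\end{equation}
For a positive integer $N$, let $G_N\in\Har$ be the map given by (A) with
$$
G_N=m(N\theta)\,F\qquad\text{on }\partial\Omega.
$$
The three relations in (\ref{m}) yield the three assertions of the Lemma.

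The first gives (i). The second gives $|G_N-\lambda F|\leq\lambda R/2$ on
$\partial\Omega$, and hence on $\Ob$ by (B). This is (ii).

For (iii), put $g(p,q)=P(p,q)F(q)$. By (A),
$$
G_N(p)-F(p)=\int_{\partial\Omega}g(p,q)\,\big(m(N\theta(q))-1\big)\,d\theta(q).
$$
Split the integral over each boundary circle into $N$ arcs of $\theta$-length $2\pi/N$.
By the third relation, $m(N\theta)-1$ has integral zero on each arc. So we may subtract
from $g(p,\cdot)$, on each arc, its value at the initial point. This gives
$$
|G_N-F|\ \leq\ 2\pi n\,(\lambda+1)\,\omega_N\qquad\text{on }K,
$$
where $\omega_N$ is the supremum of $|g(p,q)-g(p,q')|$ over $p\in K$ and $q,q'$ in a
common arc. As $g$ is uniformly continuous on $K\times\partial\Omega$, we have
$\omega_N\to0$. Thus $G=G_N$ satisfies (iii) for large $N$. This proves Lemma \ref{step}
and completes the proof of Theorem \ref{main}.\hfill$\square$

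\medskip

We close by observing that the complex structure of $\Omega$ has played no role.
R.E. Greene and H. Wu \cite{GW} constructed a proper harmonic map into $\R^{d+1}$ from
any open Riemannian manifold of dimension $d$. For the interior of a compact manifold
with boundary, two functions are enough.

\begin{proposition}
Let $\Ob$ be a smooth, compact, connected Riemannian manifold of dimension $d\geq2$ with
non-empty boundary. Then its interior $\Omega$ admits a proper harmonic map into $\R^2$.
\end{proposition}

\begin{proof}
Facts (A) and (B) hold with the Riemannian measure $d\sigma$ of $\partial\Omega$ in place
of $d\theta$. Let $\theta:\partial\Omega\to\R$ now be a Morse function, and define $G_N$
as above. Then (i) and (ii) hold as before.

Since $\dim\partial\Omega\geq1$ and $\theta$ is a submersion outside a finite set, the
preimage under $\theta$ of a null set is a null set. So, for fixed $p\in\Omega$, the
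image under $\theta$ of the measure $P(p,\cdot)F\,d\sigma$ has a density
$g_p\in L^1(\R)$, and
$$
G_N(p)-F(p)=\int_\R g_p(t)\,\big(m(Nt)-1\big)\,dt.
$$
The Fourier series of $m-1$ converges absolutely and has no constant term. Hence this
integral tends to $0$ by the Riemann--Lebesgue lemma. The $G_N$ are harmonic and
uniformly bounded, so they are equicontinuous on $K$ and the convergence is uniform
there. This gives (iii), and the iteration of Section \ref{construction} applies without
change.
\end{proof}

\end{document}
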